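\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{On the statistical stability of the Lorenz'63 cusp map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The successive maxima of the Casimir function along the Lorenz'63 flow are
modelled by a map of the interval with two convex branches meeting at a cusp.
Gianfelice, Maimone, Pelino and Vaienti proved that its invariant density is
stable in $L^{1}$ under a class of perturbations which are small in $C^{0}$. We
give a short self-contained proof of their theorem, without inducing or spectral
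theory: two elementary inequalities add up to a strict contraction for an
iterate of the Perron-Frobenius operator. The proof needs no H\"{o}lder
assumption and shows that the densities converge uniformly.
\end{abstract}

\tableofcontents

\section{Introduction}

When Lorenz plotted each maximum of the third coordinate of his convection model
against the preceding one, he found the graph of a map with a cusp \cite{L}. A
similar map $T$ describes the maxima of the Casimir function in the rigid body
form of the equations \cite{PM}. It has two convex branches, both onto $[0,1]$.
Its derivative is unbounded at the cusp and has modulus less than one near the
right endpoint. A change in the forcing deforms the branches and moves the cusp,
and one would like to know that the statistics of the maxima change only a
little.

Gianfelice, Maimone, Pelino and Vaienti answered this question in
\cite[Proposition 7]{GMPV}: under four assumptions on the perturbed maps
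$T_{\epsilon}$, the invariant densities $\rho_{\epsilon}$ converge in $L^{1}$ to
the invariant density $\rho$ of $T$. They induce $T$ and $T_{\epsilon}$ on two
different intervals, bound the distortion of the first return maps, and take a
uniform rate of mixing from the Hilbert metric estimates of \cite{LSV}. They
then compare the two induced operators and carry the comparison back to the
whole interval. The H\"{o}lder hypothesis on $DT$ used there was later corrected
in \cite{GV}. The review \cite{G} presents the theorem with the same inducing
scheme.

For related maps there is a second route, through the perturbation theorems of
Keller \cite{K1} and Keller and Liverani \cite{KL}. Alves and Soufi \cite{AS} and
Bahsoun and Ruziboev \cite{BR} follow it for the quotient maps of geometric
Lorenz flows. Bahsoun and Galatolo \cite{BG} use it to obtain linear response
for uniformly expanding, piecewise $C^{3}$ cusp maps. This route requires a
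uniform Lasota-Yorke inequality, a compact embedding, the simplicity of the
eigenvalue $1$, an estimate of the perturbation in a mixed operator norm, and the
perturbation theorem itself.

Here we argue directly with the inverse branches of $T$, which are $C^{1}$ on the
closed interval and have monotone derivatives. Monotonicity gives a bound on the
variation of the iterates of a function. The fact that the branches are onto
gives a cancellation in $L^{1}$ for functions of mean zero. A weighted sum of
the two estimates is a strict contraction, which yields the existence and
uniqueness of the density and a rate of convergence to it. The contraction
depends only on two strict inequalities involving finitely many inverse
branches, so it survives perturbation. We obtain in Theorem \ref{main}
\[
\lim_{\epsilon\rightarrow0}\ \sup_{x\in[0,1]}|\rho_{\epsilon}(x)-\rho(x)|=0\ ,
\]
using only a part of the first two assumptions of \cite{GMPV}. Nothing beyond
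elementary real analysis is quoted in the proof.

The ingredients have a history. The variation estimate is that of Lasota and
Yorke \cite{LY1}, in the form suited to weights of bounded variation \cite{HK};
see also \cite{BR}. The cancellation is Doeblin's minorization argument, versions
of which appear for interval maps in \cite{LY2} and \cite{Li}. Tuning a norm so
that two such estimates give a contraction is the device of Hairer and Mattingly
\cite{HM}; see also \cite{CM} and, for transfer operators, \cite{K2} and
\cite{GNS}. Comparing two densities through a finite iterate of the constant
function is done in \cite{GMPV} for the induced maps. Our contribution is to
show that, thanks to convexity, these ideas apply to the cusp map itself and
settle the whole problem.

Like the theorem of \cite{GMPV}, ours concerns interval maps satisfying stated
hypotheses. We add nothing to the partly numerical evidence given there that the
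maps obtained from the Lorenz equations satisfy them.

\section{Convex Lorenz-like maps}

\textbf{Notations:} We write $\Vert f\Vert_{0}$ for the supremum norm and
$\Vert f\Vert_{1}$ for the $L^{1}$ norm on $[0,1]$. The length of an interval $J$
is $|J|$, the variation of $f$ on $J$ is $V_{J}f$, and $Vf:=V_{[0,1]}f$. A
density is a nonnegative function with Lebesgue integral one.

\subsection{Inverse branches}

Let $\mathcal{M}$ be the class of continuous maps $S:[0,1]\rightarrow[0,1]$ for
which there is a turning point $c\in(0,1)$ such that:

\begin{itemize}
\item $S(0)=S(1)=0$, $S(c)=1$, and $S$ is one-to-one and convex on each of
$[0,c]$ and $[c,1]$;

\item $S$ is $C^{1}$ on $[0,1]\setminus\{c\}$, with $DS(0)\neq0$ and
$DS(1)\neq0$.
\end{itemize}

The inverse branch $\phi_{1}:[0,1]\rightarrow[0,c]$ is increasing and concave,
while $\phi_{2}:[0,1]\rightarrow[c,1]$ is decreasing and convex. Both are $C^{1}$
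on $[0,1]$, and \emph{both functions $g_{i}:=|D\phi_{i}|$ are non-increasing}.
They are positive on $[0,1)$.

For a word $w=i_{1}\dots i_{n}\in\{1,2\}^{n}$, of length $|w|=n$, we set
\[
\phi_{w}:=\phi_{i_{1}}\circ\dots\circ\phi_{i_{n}}\ ,\qquad
g_{w}:=|D\phi_{w}|\ ,\qquad I_{w}:=\phi_{w}([0,1])\ .
\]
The empty word corresponds to the identity. The intervals $I_{w}$ with $|w|=n$
cover $[0,1]$ and have disjoint interiors. The Perron-Frobenius operator $P$ of
$S$ satisfies
\begin{equation}
P^{n}f=\sum_{|w|=n}g_{w}\cdot(f\circ\phi_{w})\ . \label{PF}
\end{equation}
It is positive, it preserves integrals and continuity, and
$\Vert Pf\Vert_{1}\leq\Vert f\Vert_{1}$. The absolutely continuous invariant
probability measures of $S$ are given by the densities fixed by $P$.

All our estimates are expressed through the numbers
\begin{equation}
s_{n}:=\max_{|w|=n}\Vert g_{w}\Vert_{0}\ ,\qquad
v_{n}:=s_{1}\sum_{k=1}^{n}s_{k-1}s_{n-k}\ ,\qquad
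\gamma_{n}:=\int_{0}^{1}\min_{|w|=n}g_{w}\,dy\ , \label{svg}
\end{equation}
where $s_{0}=1$. Each $g_{w}$ is positive on $(0,1)$ and has integral $|I_{w}|$,
and $s_{n}\leq s_{1}s_{n-1}$ by the chain rule. Therefore
\begin{equation}
0<\gamma_{n}\leq|I_{w}|\leq s_{n}\leq v_{n}\qquad(|w|=n\geq1)\ . \label{order}
\end{equation}

\subsection{The cusp map $T$}

The unperturbed map is a map $T\in\mathcal{M}$, with turning point $x_{0}$, such
that
\begin{equation}
\alpha^{\prime}:=DT(0)>1\ ,\qquad\lim_{x\rightarrow x_{0}}|DT(x)|=\infty\ .
\label{cusp}
\end{equation}
The second condition says that $g_{1}(1)=g_{2}(1)=0$. The slope
$\alpha:=|DT(1)|$ may be less than one. To compensate for this we assume that
\begin{equation}
|DT^{p}(a_{p-1})|>1\quad\text{for all }p\geq1\ ,\qquad\text{where }
a_{p-1}:=\phi_{2}\circ\phi_{1}^{p-1}(x_{0})\ . \label{exp}
\end{equation}

\begin{remark}
The map of \cite[Section 3]{GMPV} belongs to $\mathcal{M}$ and satisfies
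(\ref{cusp}) by its description there. Condition (\ref{exp}) follows from the
standing hypotheses listed in Lemma 1 of that paper. Indeed, hypothesis (i) gives
the case $p=1$, and hypothesis (iii) gives the cases $p\leq p^{\ast}$, where
$p^{\ast}$ is such that $\alpha(\alpha^{\prime})^{p-1}>1$ for $p>p^{\ast}$. The
other cases are automatic, since
$|DT^{p}(a_{p-1})|\geq\alpha(\alpha^{\prime})^{p-1}$ by convexity.
\end{remark}

\begin{lemma}
\label{expansion}For the map $T$ there are $C\geq1$ and $\theta<1$ such that
$s_{n}\leq C\theta^{n}$ for all $n$. In particular
$v_{n}\leq C^{3}n\theta^{n}\rightarrow0$.
\end{lemma}

\begin{proof}
The function
\[
G_{p}:=|D(\phi_{2}\circ\phi_{1}^{p-1})|
=(g_{2}\circ\phi_{1}^{p-1})\prod_{j=0}^{p-2}g_{1}\circ\phi_{1}^{j}
\]
is non-increasing and bounded by $\alpha^{-1}(\alpha^{\prime})^{1-p}$. The numbers
$G_{p}(x_{0})^{1/p}$ are less than one by (\ref{exp}), and their upper limit is
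at most $1/\alpha^{\prime}$. Hence there is $\theta\in[1/\alpha^{\prime},1)$ such
that $G_{p}\leq\theta^{p}$ on $[x_{0},1]$ for every $p$.

Cut a word $w$ in front of each letter $2$ and apply the chain rule. An initial
string of $j$ letters $1$ contributes at most $\theta^{j}$ to $g_{w}$. A block
$21\dots1$ of length $p$ which is followed by another block is evaluated in the
range $[x_{0},1]$ of $\phi_{2}$, so it contributes at most $\theta^{p}$. The last
such block contributes at most $\alpha^{-1}\theta^{p-1}$. Thus
$C=\max\{1,(\alpha\theta)^{-1}\}$ will do.
\end{proof}

\section{The invariant density}

The next two statements hold for every map of $\mathcal{M}$, so they serve for
$T$ and for its perturbations alike.

\begin{lemma}
\label{two}Let $S\in\mathcal{M}$, let $n\geq1$, and let $f$ be continuous and of
bounded variation. Then
\begin{equation}
V(P^{n}f)\leq2v_{n}Vf+\frac{v_{n}}{\gamma_{n}}\Vert f\Vert_{1}\ . \label{LY}
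\end{equation}
If moreover $\int f=0$, then
\begin{equation}
\Vert P^{n}f\Vert_{1}\leq(1-\gamma_{n})\Vert f\Vert_{1}+2\gamma_{n}s_{n}Vf\ .
\label{D}
\end{equation}
\end{lemma}

\begin{proof}
For $w=i_{1}\dots i_{n}$ we have $g_{w}=u_{1}\cdots u_{n}$, where
$u_{k}:=g_{i_{k}}\circ\phi_{i_{k+1}\dots i_{n}}$. Each $u_{k}$ is monotone with
values in $[0,s_{1}]$, so $Vu_{k}\leq s_{1}$. Changing one factor at a time,
\begin{equation}
g_{w}(y)-g_{w}(z)=\sum_{k=1}^{n}
g_{i_{1}\dots i_{k-1}}\big(\phi_{i_{k}\dots i_{n}}(y)\big)\,
\big[u_{k}(y)-u_{k}(z)\big]\,g_{i_{k+1}\dots i_{n}}(z)\ . \label{tel}
\end{equation}
The outer factors are at most $s_{k-1}$ and $s_{n-k}$, whence $Vg_{w}\leq v_{n}$.
Using (\ref{order}) and
$\sup_{I_{w}}|f|\leq V_{I_{w}}f+|I_{w}|^{-1}\int_{I_{w}}|f|$, we get
\[
V\big(g_{w}\cdot(f\circ\phi_{w})\big)\leq s_{n}V_{I_{w}}f+v_{n}\sup_{I_{w}}|f|
\leq2v_{n}V_{I_{w}}f+\frac{v_{n}}{\gamma_{n}}\int_{I_{w}}|f|\ .
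\]
Summing over $w$ gives (\ref{LY}).

Now put $h:=\min_{|w|=n}g_{w}$. If $u\geq0$ has bounded variation, then
\[
\int u\leq\sum_{|w|=n}|I_{w}|\Big(\inf_{I_{w}}u+V_{I_{w}}u\Big)
\leq\sum_{|w|=n}\inf_{I_{w}}u+s_{n}Vu\ ,
\]
so (\ref{PF}) gives
\begin{equation}
P^{n}u\geq\Big(\int u-s_{n}Vu\Big)h\ . \label{minor}
\end{equation}
When $\int f=0$, the positive and negative parts $f^{\pm}$ both have integral
$\frac{1}{2}\Vert f\Vert_{1}$ and variation at most $Vf$. With
$b:=\frac{1}{2}\Vert f\Vert_{1}-s_{n}Vf$, the functions $P^{n}f^{\pm}-bh$ are
therefore nonnegative. Their difference is $P^{n}f$, so $\Vert P^{n}f\Vert_{1}$
is at most the sum of their integrals, namely $\Vert f\Vert_{1}-2b\gamma_{n}$.
This is (\ref{D}).
\end{proof}

\begin{proposition}
\label{contr}Let $S\in\mathcal{M}$. Suppose that, for some $N\geq1$ and some
positive multiple $n$ of $N$,
\begin{equation}
v_{N}<\frac{1}{8}\ ,\qquad s_{n}<\frac{\gamma_{N}}{16}\ . \label{crit}
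\end{equation}
Then $S$ has a unique invariant density $\rho$. It is continuous, and
\begin{equation}
\Vert P^{jn}\mathbf{1}-\rho\Vert_{0}\leq
\frac{10}{\gamma_{N}\gamma_{n}^{2}}\Big(1-\frac{\gamma_{n}}{2}\Big)^{j}
\qquad(j\geq0)\ . \label{rate}
\end{equation}
\end{proposition}

\begin{proof}
Put $K:=1/\gamma_{N}$. By (\ref{LY}),
$V(P^{N}f)\leq\frac{1}{4}Vf+\frac{K}{8}\Vert f\Vert_{1}$. Since $P$ does not
increase the $L^{1}$ norm, iteration gives
\begin{equation}
V(P^{n}f)\leq\tfrac{1}{4}Vf+K\Vert f\Vert_{1}\ . \label{LYn}
\end{equation}
On continuous functions of bounded variation and mean zero consider the norm
\[
\Vert f\Vert_{\ast}:=Vf+\frac{2K}{\gamma_{n}}\Vert f\Vert_{1}\ .
\]
It dominates $\Vert f\Vert_{0}$, because such a function vanishes somewhere. Add
$2K/\gamma_{n}$ times (\ref{D}) to (\ref{LYn}). As $4Ks_{n}<\frac{1}{4}$, we find
\begin{equation}
\Vert P^{n}f\Vert_{\ast}\leq\frac{1}{2}Vf
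+\Big(1-\frac{\gamma_{n}}{2}\Big)\frac{2K}{\gamma_{n}}\Vert f\Vert_{1}
\leq\Big(1-\frac{\gamma_{n}}{2}\Big)\Vert f\Vert_{\ast}\ . \label{star}
\end{equation}

Take $f=P^{n}\mathbf{1}-\mathbf{1}$. It has $Vf\leq K$ and
$\Vert f\Vert_{1}\leq2$, so $\Vert f\Vert_{\ast}\leq5K/\gamma_{n}$ and
\[
\Vert P^{(j+1)n}\mathbf{1}-P^{jn}\mathbf{1}\Vert_{0}\leq
\frac{5K}{\gamma_{n}}\Big(1-\frac{\gamma_{n}}{2}\Big)^{j}\ .
\]
Hence $P^{jn}\mathbf{1}$ converges uniformly to a continuous density $\rho$ with
$P^{n}\rho=\rho$, and summing the geometric series gives (\ref{rate}).

Every $f\in L^{1}$ of mean zero is an $L^{1}$ limit of $C^{1}$ functions of mean
zero. So (\ref{star}) and $\Vert Pf\Vert_{1}\leq\Vert f\Vert_{1}$ imply
$\Vert P^{jn}f\Vert_{1}\rightarrow0$ for all such $f$. Consequently $\rho$ is the
only density fixed by $P^{n}$. Since $P\rho$ is also a density fixed by $P^{n}$,
we have $P\rho=\rho$, and $P$ fixes no other density.
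\end{proof}

\medskip

By Lemma \ref{expansion}, the map $T$ satisfies (\ref{crit}): choose first $N$
and then $n$ large enough. We fix these two integers. From now on $P$, $\rho$,
$g_{w}$ and the numbers (\ref{svg}) refer to $T$.

\subsection{Regularity}

This subsection is not needed for the stability theorem. It records what the same
formulas say about the shape of $\rho$, which is studied in
\cite[Propositions 3 and 4]{GMPV}.

\begin{proposition}
The density $\rho$ is positive on $(0,1)$ and vanishes at $0$ and $1$. If
$g_{1}$ and $g_{2}$ are H\"{o}lder continuous with exponent $\kappa\in(0,1]$,
then so is $\rho$.
\end{proposition}

\begin{proof}
By (\ref{LYn}) the variations of the functions $P^{jn}\mathbf{1}$ are bounded, so
$V\rho<\infty$. Positivity follows from (\ref{minor}), applied to
$\rho=P^{m}\rho$ with $s_{m}V\rho<1$. The equation $\rho=P\rho$ gives
$\rho(1)=0$, and then $\rho(0)=\rho(0)/\alpha^{\prime}$, so $\rho(0)=0$.

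Let $H$ be a H\"{o}lder constant for $g_{1}$ and $g_{2}$, and let
$M:=\sup_{m}\Vert P^{m}\mathbf{1}\Vert_{0}$, which is finite by (\ref{rate}). Sum
(\ref{tel}) over the words of length $m$. In the $k$-th term the bracket is at
most $H(s_{m-k}|y-z|)^{\kappa}$ in modulus. The sums over the first $k-1$
letters, over $i_{k}$, and over the last $m-k$ letters contribute at most $M$,
$2$ and $M$. Thus
\[
|P^{m}\mathbf{1}(y)-P^{m}\mathbf{1}(z)|\leq
2M^{2}H|y-z|^{\kappa}\sum_{k\geq0}s_{k}^{\kappa}\ .
\]
The series converges by Lemma \ref{expansion}, and we let $m=jn\rightarrow\infty$.
\end{proof}

\medskip

In particular $\rho$ is Lipschitz when $g_{1}$ and $g_{2}$ are. Some condition of
this kind is necessary, since $\rho=P\rho$ shows that
$\rho(y)/(g_{1}(y)+g_{2}(y))\rightarrow\rho(x_{0})>0$ as $y\rightarrow1$.

\subsection{Statistical stability}

We mark with a subscript $\epsilon$ the objects attached to the perturbed map
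$T_{\epsilon}$.

\medskip

\noindent\textbf{Assumptions on the perturbation}

\begin{itemize}
\item[\emph{A.}] $T_{\epsilon}\in\mathcal{M}$, with a turning point which may
depend on $\epsilon$.

\item[\emph{B.}] As $\epsilon\rightarrow0$, we have
$\Vert T_{\epsilon}-T\Vert_{0}\rightarrow0$,
$DT_{\epsilon}(0)\rightarrow DT(0)$ and $DT_{\epsilon}(1)\rightarrow DT(1)$.
\end{itemize}

\begin{remark}
For small $\epsilon$ these follow from Assumptions A and B of \cite{GMPV}. The
first of those provides two convex $C^{1}$ branches, one-to-one and onto. The
second provides uniform convergence, which fixes the orientation of the branches,
and convergence of the derivative at every $x\in[0,1]\setminus\{x_{0}\}$, which
we use only at $0$ and $1$. We do not use Assumption C of \cite{GMPV}, on
H\"{o}lder constants, or Assumption D, on the expansion of $T_{\epsilon}$. The
correction of the H\"{o}lder hypothesis in \cite{GV} therefore has no effect on
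the proof.
\end{remark}

\begin{lemma}
\label{conv}For every word $w$, $g_{\epsilon,w}\rightarrow g_{w}$ uniformly as
$\epsilon\rightarrow0$.
\end{lemma}

\begin{proof}
Since $|T(\phi_{\epsilon,i}(y))-y|\leq\Vert T-T_{\epsilon}\Vert_{0}$, every
accumulation point of $\phi_{\epsilon,i}(y)$ is a preimage of $y$ under $T$. For
$y=1$ this says that the turning points converge to $x_{0}$. For any $y$, the
accumulation point then lies on the same side of $x_{0}$ as $\phi_{i}(y)$, and so
$\phi_{\epsilon,i}(y)\rightarrow\phi_{i}(y)$.

For $0<y<1$ and small $t>0$, the monotonicity of $g_{\epsilon,i}$ gives
\[
\frac{|\phi_{\epsilon,i}(y+t)-\phi_{\epsilon,i}(y)|}{t}\leq g_{\epsilon,i}(y)\leq
\frac{|\phi_{\epsilon,i}(y)-\phi_{\epsilon,i}(y-t)|}{t}\ .
\]
Letting $\epsilon\rightarrow0$ and then $t\rightarrow0$, we get
$g_{\epsilon,i}(y)\rightarrow g_{i}(y)$. At $y=1$ the upper bound is enough,
because $g_{i}(1)=0$. At $y=0$ the convergence is part of Assumption B.

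Monotone functions converging pointwise on $[0,1]$ to a continuous function
converge uniformly. This applies to $\phi_{\epsilon,i}$ and to $g_{\epsilon,i}$,
and the chain rule gives the claim for every word.
\end{proof}

\begin{theorem}
\label{main}Let $T\in\mathcal{M}$ satisfy (\ref{cusp}) and (\ref{exp}), and let
$T_{\epsilon}$ satisfy Assumptions A and B. Then $T$ and, for all small
$\epsilon$, $T_{\epsilon}$ have unique absolutely continuous invariant
probability measures. Their densities $\rho$ and $\rho_{\epsilon}$ are
continuous, and
\[
\Vert\rho_{\epsilon}-\rho\Vert_{1}\leq\Vert\rho_{\epsilon}-\rho\Vert_{0}
\longrightarrow0\qquad\text{as }\epsilon\rightarrow0\ .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{conv}, for each fixed $m$ the numbers $s_{\epsilon,m}$,
$v_{\epsilon,m}$, $\gamma_{\epsilon,m}$ converge to $s_{m}$, $v_{m}$,
$\gamma_{m}$, and $P_{\epsilon}^{m}\mathbf{1}=\sum_{|w|=m}g_{\epsilon,w}$
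converges uniformly to $P^{m}\mathbf{1}$. The strict inequalities (\ref{crit})
hold for $T$, so they hold for $T_{\epsilon}$ with the same $N$ and $n$ when
$\epsilon$ is small. Proposition \ref{contr} thus applies to both maps. For every
$j$,
\[
\Vert\rho_{\epsilon}-\rho\Vert_{0}\leq
\Vert\rho_{\epsilon}-P_{\epsilon}^{jn}\mathbf{1}\Vert_{0}
+\Vert P_{\epsilon}^{jn}\mathbf{1}-P^{jn}\mathbf{1}\Vert_{0}
+\Vert P^{jn}\mathbf{1}-\rho\Vert_{0}\ ,
\]
and (\ref{rate}) yields
\[
\limsup_{\epsilon\rightarrow0}\Vert\rho_{\epsilon}-\rho\Vert_{0}\leq
\frac{20}{\gamma_{N}\gamma_{n}^{2}}\Big(1-\frac{\gamma_{n}}{2}\Big)^{j}\ .
\]
The right hand side tends to zero as $j\rightarrow\infty$.
\end{proof}

\medskip

We close with an example showing that the perturbation may remove the cusp
altogether.

\begin{example}
For $\epsilon>0$ let $T_{\epsilon}$ be the map with inverse branches
\[
\phi_{\epsilon,1}(y)=\frac{\phi_{1}(y)+\epsilon y}{1+2\epsilon}\ ,\qquad
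\phi_{\epsilon,2}(y)=\frac{\phi_{2}(y)+\epsilon(2-y)}{1+2\epsilon}\ .
\]
Its turning point is $(x_{0}+\epsilon)/(1+2\epsilon)$, and
$g_{\epsilon,i}=(g_{i}+\epsilon)/(1+2\epsilon)$. Hence
$T_{\epsilon}\in\mathcal{M}$ and its derivative is bounded, so the cusp has become
a corner. The inverse branches converge in $C^{1}$ and $T$ is uniformly
continuous, which gives Assumption B. By Theorem \ref{main} the invariant
densities converge uniformly to $\rho$.
\end{example}

\end{document}
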